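# A short, self-contained proof of the simplicity criterion for Lie algebras of Leavitt algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Funk-Neubauer proved that the commutator Lie algebra of $M_d(L_K(n))$ is simple exactly when $\operatorname{char}K$ divides $n-1$ and does not divide $d$. We derive this from the defining relations and elementary linear algebra, in all characteristics at once. A double commutator and a matrix-unit calculation replace Herstein's theorem on Lie ideals, Leavitt's simplicity theorem and the computation of the centre. The required trace comes from the ordinary trace of finite matrices.

## 1. The theorem and its earlier proofs

Let $K$ be a field, and let $n\ge2$ and $d\ge1$ be integers. The Leavitt algebra $L=L_K(n)$ is the unital $K$-algebra with generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations
$$y_ix_j=\delta_{ij},\qquad \sum_{i=1}^n x_iy_i=1.$$
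Put $S=M_d(L)$, with identity $I$. Let $W=[S,S]$ be the span of the commutators $[a,b]=ab-ba$. A Lie algebra is *simple* if it is nonabelian and has no nonzero proper ideal.

**Theorem** (Abrams and Funk-Neubauer [1, Theorem 3.4]). *The Lie algebra $W$ is simple if and only if $\operatorname{char}K$ divides $n-1$ and does not divide $d$.*

**Previous work.** The proof in [1] reduces the problem to deciding whether $I\in W$. This reduction quotes three theorems:

- Herstein's theorem on the Lie ideals of $[A,A]$ for a simple ring $A$ [7, Theorem 1.13];
- Leavitt's theorem that $L$ is simple [8];
- the theorem that the centre of $L$ is $K$ [5, Theorem 4.2].

It then defines a trace on a basis of the Cohn algebra, checks the trace identity case by case, and shows that the trace descends to $L$ when $\operatorname{char}K$ divides $n-1$.

Abrams and Mesyan [2] extended the result to simple Leavitt path algebras of row-finite graphs and obtained a second, more efficient proof. It still uses Herstein's theorem, simplicity, the centre and a case-by-case trace computation on the Cohn algebra. The further extensions by Alahmedi and Alsulami [3] and Nam [10] also rest on Herstein's theorem. Whether $I\in W$ can alternatively be read off from Mesyan's description of the commutator subspace [9], or from the Hochschild homology computed by Ara and Cortiñas [4].

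**What is new.** The contribution is the proof, which simplifies both halves of the argument.

1. None of the three quoted theorems is used or proved along the way. At most two commutators turn any nonscalar element into a nonzero multiple of an off-diagonal matrix unit, and that matrix unit generates $W$ as a Lie ideal.
2. The trace is defined directly on $S$, and its trace identity is $\operatorname{tr}(AB)=\operatorname{tr}(BA)$ for rectangular matrices over $K$. No Cohn algebra, basis of $L$ or descent to a quotient is needed.

I know of no earlier proof of the theorem that avoids Herstein's. Several ingredients are classical. Matrix units indexed by words, separation by an aperiodic word, and compatible traces on a tower of matrix algebras are familiar from Cuntz [6] (see also [4, 8]). The last step in Section 4 is the standard calculation with elementary matrices. Everything needed is proved below.

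## 2. Paths

The algebra $L$ is nonzero, because it acts on a vector space with basis $v_0,v_1,\dots$ by $x_iv_k=v_{nk+i-1}$ and $y_iv_{nk+j-1}=\delta_{ij}v_k$.

View $L^d$ as columns, with standard basis $e_1,\dots,e_d$. A *path* of length $|\alpha|=m\ge0$ is an expression
$$\alpha=e_jx_{i_1}\cdots x_{i_m}.$$
Its *root* is $j$ and its $t$-th *letter* is $x_{i_t}$. We evaluate $\alpha$ as a column, and write $\alpha^*$ for the row $y_{i_m}\cdots y_{i_1}e_j^{\mathsf T}$. Thus $\alpha^*\beta\in L$ and $\alpha\beta^*\in S$. Let $P_m$ be the set of the $dn^m$ paths of length $m$.

Write $\alpha\perp\beta$ if $\alpha$ and $\beta$ have different roots, or have different letters in some position that both possess. The defining relations give
$$\alpha^*\alpha=1,\qquad \alpha^*\beta=0\ \text{ if }\alpha\perp\beta,\qquad \sum_{\alpha\in P_m}\alpha\alpha^*=I. \tag{1}$$
In particular,
$$\alpha\beta^*=[\alpha\alpha^*,\alpha\beta^*]\in W\quad\text{if }\alpha\perp\beta. \tag{2}$$

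**Lemma 1.** *Let $w=x_1^rx_2$. If $\alpha,\beta$ are distinct paths of length less than $r$, then $\alpha w\perp\beta w$.*

*Proof.* This is clear if $|\alpha|=|\beta|$. If $|\alpha|<|\beta|$, then the letter in position $|\alpha|+r+1$ is $x_2$ in $\alpha w$ and $x_1$ in $\beta w$. ∎

So, for paths $\nu,\gamma$ of length less than $r$ and scalars $c_\gamma\in K$,
$$(\nu w)^*\Big(\sum_\gamma c_\gamma\gamma\Big)w=c_\nu. \tag{3}$$
Hence the paths are linearly independent over $K$. Let $V_m$ be the $K$-span of $P_m$, and put $V=\bigoplus_m V_m$.

The algebra $S$ is spanned by the *monomials* $a=e_jze_k^{\mathsf T}$, where $z$ is a word in the $x_i$ and $y_i$. The *degree* of such an expression is the number of $x$'s in $z$ minus the number of $y$'s. Left multiplication by $y_i$ either kills a nonempty word in the $x$'s or deletes its first letter. Therefore
$$aV_m\subseteq V_{m+\deg a}\quad\text{for all large }m. \tag{4}$$
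In particular, each element of $S$ maps $V_m$ into $V$ for all large $m$.

## 3. When the identity is a sum of commutators

**Lemma 2.** *We have $I\notin W$ if and only if $n=1$ and $d\ne0$ in $K$.*

*Proof.* Since $[\alpha\beta^*,\beta\alpha^*]=\alpha\alpha^*-\beta\beta^*$, all the elements $\alpha\alpha^*$ have the same class $\varepsilon$ in $S/W$. By (1) with $m=0$ and $m=1$, the class of $I$ is $d\varepsilon=dn\varepsilon$. If this class is nonzero, then $d\neq0$ and $n=1$ in $K$.

Conversely, suppose that $n=1$ and $d\ne0$ in $K$. For $a\in S$ and large $m$, put
$$T_m(a)=\sum_{\beta\in P_m}(\text{coefficient of }\beta\text{ in }a\beta).$$
The coefficient of $\beta x_i$ in $a\beta x_i$ equals that of $\beta$ in $a\beta$. So $T_{m+1}(a)=nT_m(a)=T_m(a)$, and the eventual value defines a linear map $T\colon S\to K$.

Let $a,b$ be monomials of degrees $k,l$. If $k+l\ne0$, then $T(ab)=T(ba)=0$ by (4). If $k+l=0$, then for large $m$ they give linear maps $a\colon V_m\to V_{m+k}$ and $b\colon V_{m+k}\to V_m$ of finite-dimensional spaces. Hence
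$$T(ba)=\operatorname{tr}(ba|_{V_m})=\operatorname{tr}(ab|_{V_{m+k}})=T(ab).$$
Thus $T$ vanishes on $W$, whereas $T(I)=dn^m=d\ne0$. ∎

## 4. Every nonscalar element generates all commutators

For $m\ge2$, list $P_m$ as $\alpha_1,\dots,\alpha_N$ in any order; here $N\ge4$. For $a\in L$, put $E_{ij}(a)=\alpha_ia\alpha_j^*$. By (1),
$$E_{ij}(a)E_{kl}(b)=\delta_{jk}E_{il}(ab),\qquad s=\sum_{i,j}E_{ij}(\alpha_i^*s\alpha_j)\quad(s\in S). \tag{5}$$
If $i\ne j$, then $E_{ij}(a)=[E_{ii}(1),E_{ij}(a)]$ lies in $W$. In particular, $W$ is nonabelian, because $[E_{12}(1),E_{23}(1)]=E_{13}(1)$ and $\alpha_1^*E_{13}(1)\alpha_3=1\ne0$.

**Lemma 3.** *Let $U$ be a $K$-subspace of $S$ with $[W,U]\subseteq U$. If $U$ contains an element $u\notin KI$, then $U\supseteq W$.*

*Proof.* **Step 1: $U$ contains $\beta\rho^*$ for two distinct paths $\beta,\rho$ of the same length, at least $2$.**

Choose $m\ge2$ with $uV_m\subseteq V$. Suppose first that $u\beta=c_\beta\beta$, with $c_\beta\in K$, for every $\beta\in P_m$. Then $u=\sum_\beta c_\beta\beta\beta^*$ by (1). As $u\notin KI$, there are $\beta,\rho\in P_m$ with $c_\beta\ne c_\rho$. By (2), $U$ contains $[u,\beta\rho^*]=(c_\beta-c_\rho)\beta\rho^*$, as required.

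Otherwise there is $\mu\in P_m$ such that $u\mu=\sum_\gamma c_\gamma\gamma$ has a coefficient $c_\nu\ne0$ with $\nu\ne\mu$. Choose $r$ greater than the lengths of $\mu$ and of all paths $\gamma$ in this finite sum. Put
$$w=x_1^rx_2,\qquad \alpha=\nu w,\qquad \beta=\mu w,\qquad \rho=\mu x_2^{r+1}.$$
Then $|\beta|=|\rho|$ and $u\beta=\sum_\gamma c_\gamma\gamma w$. Lemma 1 gives $\alpha\perp\beta$. Also $\rho\perp\beta$ and $\rho\perp\gamma w$ for each $\gamma$, because the $r$-th letter is $x_2$ in $\rho$ and $x_1$ in the others. By (1) and (3),
$$\alpha^*\beta=\rho^*\beta=\rho^*u\beta=0,\qquad \alpha^*u\beta=c_\nu.$$
So $v=[u,\beta\rho^*]=u\beta\rho^*-\beta\rho^*u$ satisfies $v\beta=0$ and $\alpha^*v=c_\nu\rho^*$. This gives the key identity
$$\big[\beta\alpha^*,[u,\beta\rho^*]\big]=c_\nu\,\beta\rho^*.$$
Both $\beta\alpha^*$ and $\beta\rho^*$ lie in $W$ by (2). Hence $\beta\rho^*\in U$.

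**Step 2: $U\supseteq W$.**

Use the elements $E_{ij}(a)$ built from the paths of length $|\beta|$, numbered so that $\beta\rho^*=E_{12}(1)$. For distinct $i,j,k$,
$$[E_{ij}(a),E_{jk}(b)]=E_{ik}(ab).$$
If $i\ne j$ and $E_{ij}(1)\in U$, then one or two applications of this identity show that $U$ contains all off-diagonal elements $E_{ik}(a)$ of row $i$ and $E_{kj}(a)$ of column $j$. Starting from $E_{12}(1)$, we obtain row $1$, then columns $2$ and $3$, and then every row. So $E_{ij}(a)\in U$ for all $i\ne j$ and all $a\in L$.

By (5), $W$ is spanned by the commutators $[E_{ij}(a),E_{kl}(b)]$. Unless $(k,l)=(j,i)$, such a commutator is zero or off-diagonal, and so lies in $U$. For $i\ne j$ we have $[E_{ij}(a),E_{ji}(b)]\in[W,U]\subseteq U$. Finally, choosing any $j\ne i$,
$$[E_{ii}(a),E_{ii}(b)]=[E_{ij}(a),E_{ji}(b)]-[E_{ij}(ba),E_{ji}(1)]\in U.$$
Thus $W\subseteq U$. ∎

## 5. Proof of the theorem

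We have seen that $W$ is nonabelian. If $I\in W$, then $KI$ is a nonzero central ideal of $W$, necessarily proper, so $W$ is not simple. If $I\notin W$, then every nonzero ideal of $W$ contains a nonscalar element, and so equals $W$ by Lemma 3.

Thus $W$ is simple if and only if $I\notin W$. By Lemma 2, this holds if and only if $\operatorname{char}K$ divides $n-1$ and does not divide $d$. ∎

**Remark.** The three facts about $S$ that earlier proofs take as inputs all follow from Lemma 3.

- Every proper Lie ideal of $W$ lies in $KI$. This is the conclusion of Herstein's theorem for $S$.
- The centre of $S$ cannot contain the nonabelian algebra $W$, so it equals $KI$.
- A nonzero two-sided ideal of $S$ contains either $I$ or $W$. In the second case it contains $\sum_iE_{i1}(1)E_{12}(1)E_{2i}(1)=I$ as well. So $S$ is simple.
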